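\documentclass[11pt]{amsart}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\prob}[1]{\textsf{#1}}
\newcommand{\alg}[1]{\textbf{#1}}
\newcommand{\myparagraph}[1]{\smallskip\noindent\textbf{#1}\quad}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}

\begin{document}
\title{Wireless Capacity in General Metrics via a Three-Link Inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
\small
In the wireless capacity problem, one is given links in a metric space, each
with a prescribed power, and seeks a largest subset that can transmit at the
same time in the SINR model. Halld\'orsson and Mitra proved that a greedy
algorithm is a constant-factor approximation for every length-monotone,
sub-linear power assignment and every metric. We give a short, self-contained
proof of their theorem.

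All of the geometry is contained in one inequality: if a link conflicts with two
longer links, then those two conflict with each other, with a loss of at most a
factor $3^\alpha$, where $\alpha$ is the path loss exponent. The rest is
averaging and double counting. The proof allows any $\alpha>0$ and any ambient
noise, and it covers both uni-directional and bi-directional links.
\end{abstract}

\maketitle

\section{Introduction.}

Why does it pay to serve the short links of a wireless network first? In the
SINR model, interference is asymmetric and accumulates over all senders, and a
general metric offers no packing arguments with which to control it. Even so,
Halld\'orsson and Mitra \cite{HM11} showed that one greedy pass in order of
length, followed by a clean-up step, finds a feasible set within a constant
factor of the largest. Their theorem holds for all length-monotone, sub-linear
power assignments, which include uniform, mean and linear power.

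There is a familiar setting in which the success of a greedy pass is easy to
explain. A chordal graph has a vertex order in which any two later neighbors of
a vertex are adjacent. A selected vertex then blocks at most one later vertex of
an independent set, so the greedy independent set is maximum \cite{Gavril}. The
aim of this paper is to show that nearly the same explanation works for wireless
links.

\subsection{Our Contributions.}

We give a new proof of the main theorem of \cite{HM11}, for the same algorithm
and under the same hypotheses. We measure the \emph{conflict} $m(u,v)$ of two
links by the larger of their two affectances (normalized interferences), capped
at $1$. The key observation, Lemma~\ref{lem:three}, is that
\[
  \min\{m(u,v),\,m(u,w)\}\;\le\;3^\alpha\, m(v,w)
  \qquad\text{whenever $u$ is a shortest of the three links.}
\]
This is a statement about three arbitrary links, with no assumption of
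feasibility or separation, and it follows directly from the triangle inequality.
It lets us compare the conflicts of $u$ with a set of longer links to those of a
single member of the set, namely the one that conflicts most with $u$.

As a result, several tools of the earlier proofs are no longer needed: signal
strengthening, the separation lemma for pairs of links, the red-blue lemma, and
the two separate lemmas for incoming and outgoing interference. No outside
result is used. The ratio obtained is $48\cdot3^\alpha+20$, and a small example
shows that this is the true ratio of the algorithm up to an absolute constant.

\subsection{Related Work.}

Goussevskaia, Halld\'orsson, Wattenhofer and Welzl \cite{GHWW09} gave a
constant-factor approximation for uniform power in the plane; see also
\cite{HW09}. Affectance, and the idea of comparing a link with nearby ``guards''
in the optimal solution, come from these papers. The extension to general
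metrics in \cite{HM11} first thins the optimum by signal strengthening, which
passes to a subset with much smaller interference. It then applies a red-blue
lemma that assigns up to four guards to each selected link.

Later proofs use two bounds on the interaction between a link and a set of
longer links. Kesselheim and V\"ocking \cite{KV10}, who introduced capped
affectance, bounded the interference that the link receives from a feasible set.
Halld\'orsson and Mitra \cite{HM11b} bounded the interference that it causes,
after discarding the members of the set whose outgoing affectance is large.
Their proof splits the set by signal strengthening, chooses two extremal links
in each part, and derives a contradiction from a separation lemma. The two
bounds yield the linear programming algorithm of \cite{HM12}.

The closest work, and the simplest previous analysis of the greedy algorithm
that we know, is due to Kesselheim \cite{K12}, who also allows link-dependent
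thresholds. He combines an incoming and an outgoing bound of this kind with a
double counting argument. The same counting is used in \cite{HHMW13} under the
heading of inductive independence. We keep this outer structure: the two
averaging steps below are from \cite{HM11,HM11b}, and the double counting is as
in \cite{K12}. What we contribute is Lemma~\ref{lem:three}, which replaces the
geometric part of these proofs and which we have not found in the literature.

Without the factor $3^\alpha$, our inequality is the definition of a perfect
elimination ordering of a symmetric matrix, due to Laurent and Tanigawa
\cite{LT20}. We use none of their results.

\section{Model and Preliminaries.}

The input is a set $L=\{1,\dots,n\}$ of links. Link $v$ has a sender $s_v$ and a
receiver $r_v$ in a metric space with distance $d$, a length
$\ell_v=d(s_v,r_v)>0$, and a power $P_v>0$. For \emph{uni-directional} links we
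put $d_{wv}=d(s_w,r_v)$. For \emph{bi-directional} links, $d_{wv}$ is the least
distance between an endpoint of $w$ and an endpoint of $v$.

Fix a path loss exponent $\alpha>0$, a threshold $\beta\ge1$ and a noise level
$N\ge0$. A set $T\subseteq L$ is \emph{feasible} if
\begin{equation}\label{eq:sinr}
  \frac{P_v}{\ell_v^\alpha}\;\ge\;
  \beta\Bigl(N+\sum_{w\in T\setminus\{v\}}\frac{P_w}{d_{wv}^\alpha}\Bigr)
  \qquad\text{for all } v\in T,
\end{equation}
where a positive number divided by zero is $\infty$. The problem
\prob{$P$-Capacity} asks for a feasible set of maximum size. The assignment $P$
is \emph{length-monotone} if $\ell_u\le\ell_v$ implies $P_u\le P_v$, and
\emph{sub-linear} if $\ell_u\le\ell_v$ implies
$P_u/\ell_u^\alpha\ge P_v/\ell_v^\alpha$. We assume both properties throughout.

We also assume that $P_v/\ell_v^\alpha>\beta N$ for all $v$, as is needed for
affectance to be defined. This loses nothing. A link that violates the condition
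lies in no feasible set of two or more links, so deleting it can matter only
when the optimum is at most $1$, and that case is solved by inspection.

\myparagraph{Affectance.}
The \emph{affectance} of $w$ on $v\ne w$ is
\[
  a_w(v)=\Bigl(\frac{p_w\,q_v}{d_{wv}}\Bigr)^{\alpha},
  \qquad\text{where}\quad
  p_w=P_w^{1/\alpha},\qquad
  q_v=\Bigl(\frac{\beta}{P_v/\ell_v^\alpha-\beta N}\Bigr)^{1/\alpha}.
\]
This is the affectance of \cite{HM11}, with the factors belonging to the two
links written separately. Put $a_v(v)=0$, $a_T(v)=\sum_{w\in T}a_w(v)$ and
$a_v(T)=\sum_{w\in T}a_v(w)$. Rearranging (\ref{eq:sinr}) shows that $T$ is
feasible if and only if $a_T(v)\le1$ for all $v\in T$.

The hypotheses on powers, threshold and noise are used only through the
following fact:
\begin{equation}\label{eq:mono}
  \ell_u\le\ell_v\quad\Longrightarrow\quad
  p_u\le p_v,\qquad q_u\le q_v,\qquad \ell_v\le p_vq_v .
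\end{equation}
The first inequality is length-monotonicity and the second follows from
sub-linearity. The third holds because
$(p_vq_v)^\alpha\ge\beta\ell_v^\alpha\ge\ell_v^\alpha$.

We will use Markov's inequality twice, in the following form.

\begin{claim}\label{cl:avg}
Let $\lambda>0$ and suppose that $\sum_{v\in T}a_T(v)\le\lambda|T|$. Then at
least half of the links $v\in T$ have $a_T(v)\le2\lambda$, and at least half
have $a_v(T)\le2\lambda$.
\end{claim}

\begin{proof}
The sums $\sum_{v\in T}a_T(v)$ and $\sum_{v\in T}a_v(T)$ are equal and have
non-negative terms. If more than half of the terms of either exceeded
$2\lambda$, the sum would exceed $\lambda|T|$.
\end{proof}

\myparagraph{Conflict.}
Define the symmetric quantity
\[
  m(u,v)=\min\bigl\{1,\ \max\{a_u(v),a_v(u)\}\bigr\},
\]
and put $m(u,T)=\sum_{v\in T}m(u,v)$. For $u\ne v$ we have $0<m(u,v)\le1$, and
for every $t\ge1$,
\begin{equation}\label{eq:close}
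  m(u,v)\ge t^{-\alpha}
  \quad\Longleftrightarrow\quad
  d_{uv}\le t\,p_uq_v\ \text{ or }\ d_{vu}\le t\,p_vq_u .
\end{equation}

\section{Greedy Selection in General Metrics.}

Figure~\ref{fig:alg} shows Algorithm \alg{C} of \cite{HM11}. From now on the
links are numbered in the order in which it processes them, $S$ is the set it
holds at the end of the loop, and $X$ is its output. We write
$S_v=\{u\in S:u<v\}$ for the links accepted before $v$ is examined.

\begin{figure}[htbp]
\begin{quote}
Algorithm \alg{C}\\
\hspace*{1.5em}Number the links so that $\ell_1\le\dots\le\ell_n$, breaking ties
arbitrarily.\\
\hspace*{1.5em}$S\leftarrow\emptyset$\\
\hspace*{1.5em}for $v=1,\dots,n$:\\
\hspace*{3em}if $a_S(v)+a_v(S)<1/2$, then $S\leftarrow S\cup\{v\}$\\
\hspace*{1.5em}return $X=\{v\in S: a_S(v)\le1\}$
\end{quote}
\caption{The greedy algorithm of Halld\'orsson and Mitra.}
\label{fig:alg}
\end{figure}

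\subsection{Constant Factor Approximation.}

\begin{theorem}\label{thm:main}
For every metric, every $\alpha>0$, $\beta\ge1$ and $N\ge0$, and every
length-monotone, sub-linear power assignment $P$, Algorithm \alg{C} approximates
\prob{$P$-Capacity} within a factor of $48\cdot3^\alpha+20$. This holds for
uni-directional and for bi-directional links.
\end{theorem}

We begin with the clean-up step, which is handled as in \cite{HM11}.

\begin{lemma}\label{lem:output}
The set $X$ is feasible, and $|X|\ge|S|/2$.
\end{lemma}

\begin{proof}
Each $v\in X$ has $a_X(v)\le a_S(v)\le1$. Grouping the pairs of links in $S$ by
their later member gives
$\sum_{v\in S}a_S(v)=\sum_{v\in S}\bigl(a_{S_v}(v)+a_v(S_v)\bigr)\le|S|/2$.
Now apply Claim~\ref{cl:avg} with $\lambda=1/2$.
\end{proof}

The next lemma is the only place where the metric is used.

\begin{lemma}[Three-Link Lemma]\label{lem:three}
If $u,v,w$ are distinct links with $\ell_u\le\min\{\ell_v,\ell_w\}$, then
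\[
  \min\{m(u,v),\,m(u,w)\}\le3^\alpha\,m(v,w).
\]
\end{lemma}

\begin{proof}
By symmetry we may assume $\ell_u\le\ell_v\le\ell_w$. Put
$e=\min\{d_{uv},d_{vu}\}+\ell_v$. The triangle inequality gives
\begin{equation}\label{eq:move}
  d_{wv}\le d_{wu}+e\qquad\text{and}\qquad d_{vw}\le d_{uw}+e .
\end{equation}
Indeed, for uni-directional links, $d(r_u,r_v)$ and $d(s_u,s_v)$ are both at
most $e$, since $\ell_u\le\ell_v$. For bi-directional links, the distances are
symmetric and $d_{wv}\le d_{wu}+\ell_u+d_{uv}$.

Write $\min\{m(u,v),m(u,w)\}=t^{-\alpha}$ with $t\ge1$. By (\ref{eq:close}) for
the pair $u,v$, together with (\ref{eq:mono}), both terms of $e$ are at most
$t\,p_vq_v$. Thus $e\le2t\,p_vq_v$. By (\ref{eq:close}) for the pair $u,w$, one
of the two premises below holds, and (\ref{eq:move}) and (\ref{eq:mono}) give
the corresponding conclusion:
\begin{align*}
  d_{wu}\le t\,p_wq_u\quad&\Longrightarrow\quad
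     d_{wv}\le t\,p_wq_u+2t\,p_vq_v\le3t\,p_wq_v,\\
  d_{uw}\le t\,p_uq_w\quad&\Longrightarrow\quad
     d_{vw}\le t\,p_uq_w+2t\,p_vq_v\le3t\,p_vq_w.
\end{align*}
In either case $m(v,w)\ge(3t)^{-\alpha}$ by (\ref{eq:close}).
\end{proof}

We can now compare $S$ with an arbitrary feasible set.

\begin{lemma}\label{lem:count}
Every feasible set $F$ satisfies $|F|\le(24\cdot3^\alpha+10)\,|S|$.
\end{lemma}

\begin{proof}
Let $O=\{v\in F:a_v(F)\le2\}$. Claim~\ref{cl:avg} with $\lambda=1$ gives
$|O|\ge|F|/2$. Every $g\in O$ satisfies $m(g,O)\le a_F(g)+a_g(F)\le3$.

For $u\in S$, put $O_u=\{v\in O:v>u\}$. If this set is non-empty, choose
$g\in O_u$ with $m(u,g)$ maximum. Lemma~\ref{lem:three} then gives
$m(u,v)\le3^\alpha m(g,v)$ for every other $v\in O_u$. Hence
\begin{equation}\label{eq:accepted}
  m(u,O_u)\le m(u,g)+3^\alpha\,m(g,O)\le1+3^{\alpha+1},
\end{equation}
and the final bound is trivial if $O_u$ is empty.

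Each $v\in O\setminus S$ was rejected, so $a_{S_v}(v)+a_v(S_v)\ge1/2$. It
follows that $m(v,S_v)\ge1/4$: either some term $m(v,u)$ of this sum equals $1$,
or every term is at least $(a_u(v)+a_v(u))/2$. Summing over these $v$ and using
(\ref{eq:accepted}), we get
\[
  \frac{|O\setminus S|}{4}\;\le\;\sum_{v\in O\setminus S}m(v,S_v)
  \;\le\;\sum_{u\in S}m(u,O_u)\;\le\;(1+3^{\alpha+1})\,|S| .
\]
Therefore $|F|\le2|O|\le2|S|+2|O\setminus S|\le(24\cdot3^\alpha+10)\,|S|$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemma~\ref{lem:output}, $X$ is feasible and $|S|\le2|X|$. By
Lemma~\ref{lem:count}, a maximum feasible set has at most
$(48\cdot3^\alpha+20)\,|X|$ links.
\end{proof}

\subsection{The Necessity of the Factor $3^\alpha$.}

The short proof loses only an absolute constant. To see this, we adapt the
hardness construction of \cite{HM11} to a star. Take uni-directional links
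$0,1,\dots,k$ with $k=\lfloor3^\alpha\rfloor+1$, equal powers, $\beta=1$ and
$N=0$. Let distinct senders be at distance $2$, and likewise distinct receivers.
Let $d(s_i,r_j)=1$ if $i=j$ or $0\in\{i,j\}$, and $d(s_i,r_j)=3$ otherwise. Every
triangle has sides $(2,2,2)$ or $(2,x,y)$ with $x,y\in\{1,3\}$, so this is a
metric, and all links have length $1$.

Here $m(0,1)=m(0,2)=1$ and $m(1,2)=3^{-\alpha}$, so Lemma~\ref{lem:three} holds
with equality. The set $\{1,\dots,k\}$ is feasible, since each member receives
affectance $(k-1)3^{-\alpha}\le1$. If Algorithm \alg{C} examines link $0$ first,
it rejects all the other links, and its ratio is $k>3^\alpha$.

\begin{thebibliography}{10}

\bibitem{Gavril}
F.~Gavril.
Algorithms for minimum coloring, maximum clique, minimum covering by cliques,
and maximum independent set of a chordal graph.
\emph{SIAM J. Comput.}, 1(2):180--187, 1972.

\bibitem{GHWW09}
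O.~Goussevskaia, M.~M. Halld\'orsson, R.~Wattenhofer, and E.~Welzl.
Capacity of arbitrary wireless networks.
In \emph{INFOCOM}, 2009.

\bibitem{HHMW13}
M.~M. Halld\'orsson, S.~Holzer, P.~Mitra, and R.~Wattenhofer.
The power of non-uniform wireless power.
In \emph{SODA}, 2013. arXiv:1210.3371.

\bibitem{HM11}
M.~M. Halld\'orsson and P.~Mitra.
Wireless capacity with oblivious power in general metrics.
In \emph{SODA}, 2011. arXiv:1010.4249.

\bibitem{HM11b}
M.~M. Halld\'orsson and P.~Mitra.
Nearly optimal bounds for distributed wireless scheduling in the SINR model.
In \emph{ICALP}, 2011. arXiv:1104.5200.

\bibitem{HM12}
M.~M. Halld\'orsson and P.~Mitra.
Wireless capacity and admission control in cognitive radio.
In \emph{INFOCOM}, 2012. arXiv:1111.5200.

\bibitem{HW09}
M.~M. Halld\'orsson and R.~Wattenhofer.
Wireless communication is in APX.
In \emph{ICALP}, 2009.

\bibitem{K12}
T.~Kesselheim.
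Approximation algorithms for wireless link scheduling with flexible data rates.
In \emph{ESA}, 2012. arXiv:1205.1331.

\bibitem{KV10}
T.~Kesselheim and B.~V\"ocking.
Distributed contention resolution in wireless networks.
In \emph{DISC}, 2010.

\bibitem{LT20}
M.~Laurent and S.~Tanigawa.
Perfect elimination orderings for symmetric matrices.
\emph{Optimization Letters}, 14, 2020. arXiv:1704.05115.

\end{thebibliography}

\end{document}
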